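\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{The critical density of the Stochastic Sandpile Model\\ lies between one half and one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the critical density of the stochastic sandpile model is strictly between $1/2$ and $1$ on every infinite vertex-transitive graph. We also show that on $\Z^d$ it equals $\frac12+\frac1{4d}+o(\frac1d)$ as $d\to\infty$, so that the constant $1/2$ cannot be improved. This strengthens the two main results of Campailla, Forien and Taggi (2024), who obtained the upper bound on $\Z^d$ and a lower bound that tends to zero as the degree grows.
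\end{abstract}

\section{Introduction}

Sandpile models were put forward by Bak, Tang and Wiesenfeld \cite{BTW} to explain \textit{self-organized criticality}, the tendency of some slowly driven systems to become critical with no tuning of parameters. In the variant due to Manna \cite{Ma}, the \textit{stochastic sandpile model} (SSM), particles leave an overloaded site in random directions. When the number of particles is conserved, the model passes from an absorbing phase to an active phase at a critical density. This is conjectured to be the density that the driven system selects.

Much more is known about a related model, activated random walk (ARW). Its critical density has been bounded on general transitive graphs \cite{StT}, is less than one on every $\Z^d$ \cite{AFG}, and has a mean-field limit in high dimension \cite{JKM}. These arguments do not transfer directly to the SSM, where particles leave a site in pairs. Moving a single particle changes the parity of the number of jumps made at the sites it visits, and hence the law of what happens next.

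In this paper we give three ways of controlling these parities. They show that the critical density lies in $(1/2,1)$ on every infinite vertex-transitive graph, and they determine its first two terms on $\Z^d$ for large $d$.

\subsection{Definition and main results}

Throughout, $G=(V,E)$ is an infinite, connected, vertex-transitive simple graph of finite degree $\Delta\ge2$, with a root $o$. The initial numbers of particles $\eta_0(x)$ are independent Poisson variables of mean $\mu>0$. A site holding at least two particles \textit{topples} at rate one, sending two of them to independent uniform neighbours. The system \textit{fixates} if each site topples finitely often, and is \textit{active} otherwise. Rolla and Sidoravicius \cite{RS} showed that there is a value $\mu_c$ such that, almost surely, the system fixates for $\mu<\mu_c$ and is active for $\mu>\mu_c$.

On $\Z$, they proved that $1/4\le\mu_c\le1$. Podder and Rolla \cite{PR} raised the lower bound to $1/2$, and Hoffman, Hu, Richey and Rizzolo \cite{HHRR} made the upper bound strict. Positivity on $\Z^d$ is due to Sidoravicius and Teixeira \cite{SiT}. The closest earlier work is that of Campailla, Forien and Taggi \cite{CFT}, who proved that $\mu_c<1$ on every $\Z^d$ and that
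\[
\mu_c\ge\frac{\Delta-1}{10\Delta^6(\Delta^2+1)}
\]
on every $G$. To our knowledge these bounds have not been improved since; see \cite{CKSU} for a recent account. For the driven model on the complete graph, Campailla and Forien \cite{CF} showed that the stationary density tends to $1/2$.

Our first theorem gives a lower bound that does not degenerate with the degree.

\begin{theorem}\label{thm:lower}
On every $G$ we have $\mu_c>\frac12$. Moreover, as $\Delta\to\infty$, uniformly over graphs of degree $\Delta$,
\[
\mu_c\ge\frac12+\frac{1-o(1)}{2\Delta}.
\]
\end{theorem}

The second removes the restriction to $\Z^d$ from the upper bound.

\begin{theorem}\label{thm:upper}
On every $G$ we have $\mu_c<1$.
\end{theorem}

The third shows that both terms in Theorem \ref{thm:lower} are optimal.

\begin{theorem}\label{thm:highd}
On $\Z^d$, as $d\to\infty$,
\[
\mu_c=\frac12+\frac1{4d}+o\Big(\frac1d\Big).
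\]
\end{theorem}

\begin{remark}
We prove the matching upper bound only on $\Z^d$. We do not know whether $\mu_c\to1/2$ along every sequence of vertex-transitive graphs whose degrees diverge.
\end{remark}

\subsection{Proof outline}

For Theorem \ref{thm:lower}, we observe that in the active phase every site topples many times, so that one extra jump forced at a site is invisible in total variation. We may thus treat the parity at that site as a fair coin. Uniform parities appear in the exact sampling theorem of \cite{CF}; the point here is that the active phase produces them from Poisson data. Weak stabilisation, an idea of Stauffer and Taggi \cite{StT} brought to the SSM in \cite{CFT}, then leaves the site occupied with probability at least $1/2$. The second term comes from particles that return in two steps.

For Theorem \ref{thm:upper} on amenable graphs, we show that each final configuration of a finite set has exponentially small probability. As in \cite{FG,CFT}, we fix the set where the particles settle. In place of the multiscale analysis of \cite{AFG,CFT}, we count the ways of moving particles around cycles, in the spirit of \cite{CaFo,W}. The count involves the signed random walk kernels that also underlie the spectral analysis in \cite{CKSU}. On non-amenable graphs we adapt the sweeping arguments of \cite{RT,StT} for ARW. In both cases parities are changed by round trips along an edge, as in \cite{CFT}.

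Theorem \ref{thm:highd} is the analogue of the ARW result of Junge, Kaufman and Meisel \cite{JKM}, but the upper bound needs a different proof. We use Bessel's inequality to show that avalanches rarely return to their origin. The Chen--Stein method \cite{Chen} then shows that the number of particles received by a site is close to a mixed Poisson variable. Such a variable is odd with probability at most $1/2$, and the leading error is the term $1/(4d)$.

\paragraph*{Notation.}
We write $d_G$ for the graph distance, $B(x,r)$ for the closed ball, and $B(r)=B(o,r)$. The kernel of simple random walk is $P$, and $p_j=P^j(o,o)$. For finite $U\subset V$, $P_U$ is the restriction of $P$ to $U$ and $g_U=(I-P_U)^{-1}$ is the Green function. Both matrices are symmetric. We write $\N_0=\{0,1,\dots\}$.

\section{Diaconis--Fulton representation}

This section sets up the stabilisation procedures and relates them to fixation.

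\subsection{Stabilisation with half-topplings}

Let the \textit{instructions} $\tau^{x,j}$, $x\in V$, $j\ge1$, be independent of each other and of $\eta_0$, with $\tau^{x,j}$ a uniform neighbour of $x$. Fix a finite set $U$. An \textit{odometer} is a function $u:U\to\N_0$. For $x\in U$ put
\[
D_u(x)=\#\{(y,j):y\in U,\ j\le u(y),\ \tau^{y,j}=x\}-u(x),\qquad \zeta_u=\eta_0+D_u .
\]
Thus $\zeta_u$ is the configuration after each $y$ has sent out $u(y)$ particles, those leaving $U$ being lost. It may have negative entries. To \textit{half-topple} $x$ is to increase $u(x)$ by one. If $u\le u'$, then
\begin{equation}\label{eq:mono}
\sum_{x\in U}D_u(x)\ge\sum_{x\in U}D_{u'}(x),\qquad\text{and}\qquad D_u(x)\le D_{u'}(x)\ \text{ whenever }u(x)=u'(x).
\end{equation}

A \textit{rule} is a family $(\cS_x)_{x\in U}$ of subsets of $\N_0$. A site $x$ is \textit{stable} for $u$ if $\zeta_u(x)\le0$, or if $\zeta_u(x)=1$ and $u(x)\in\cS_x$. An odometer is stable if all sites are stable for it. The following is the usual least action principle.

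\begin{lemma}\label{lem:lap}
Almost surely, for every rule and every odometer $f$, half-toppling unstable sites in any order, starting from $f$, ends at the pointwise smallest stable odometer $u\ge f$.
\end{lemma}

\begin{proof}
Let $u\ge f$ be stable. If $v\le u$ and $v(x)=u(x)$, then $x$ is stable for $v$ by \eqref{eq:mono}. So the odometer never exceeds $u$. The configuration stays bounded below, so only finitely many particles leave $U$. If a site were half-toppled infinitely often, so would be its neighbours in $U$, and infinitely many particles would leave. Hence the sequence ends.
\end{proof}

We write $u^f$ for the smallest stable odometer above $f$ for the rule $\cS_x=f(x)+2\N_0$, and $\eta^f=\zeta_{u^f}$. While $u^f$ is being built from $f$, a site where $u-f$ is odd is always occupied, hence unstable. So $u^f-f$ is even, and $(u^f-f,\eta^f)$ is the outcome of ordinary topplings started from $\zeta_f$.

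For $f=0$ we obtain the SSM in $U$. We write $m_U=u^0$ and $\eta_U=\eta^0$, and call \textit{legal} a half-toppling of a site that is unstable for this rule. By Lemma \ref{lem:lap}, $u^f=m_U$ if $f$ is even and $f\le m_U$. Also, $m_U$ is non-decreasing in $\eta_0$ and in $U$. Let $m$ be its limit as $U\uparrow V$.

\begin{lemma}[{\cite[Lemma 4]{RS}, as stated in \cite{CFT}}]\label{lem:01}
For every $x\in V$, we have $\bbP(\text{the system fixates})=\bbP(m(x)<\infty)\in\{0,1\}$.
\end{lemma}

A \textit{procedure} chooses its next half-toppling, or stops, on the basis of $\eta_0$ and the instructions read so far. The instructions it leaves unread are again independent and uniform, which we use without comment.

\subsection{Ghost particles}

Let $g_L(x)=g_{B(L)}(o,x)$, extended by zero outside $B(L)$. Then $T_L=\sum_xg_L(x)\ge L$ is the mean exit time of $B(L)$ from $o$. Let $\nu_L=g_L/T_L$. Part (ii) below uses the ghost particles of \cite{Sh,StT}.

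\begin{lemma}\label{lem:ghost}
\begin{enumerate}
\item[(i)] As $L\to\infty$, we have $\|\nu_LP-\nu_L\|_{\mathrm{TV}}\to0$, and $\nu_L\{x:B(x,R)\not\subset B(L)\}\to0$ for each fixed $R$.
\item[(ii)] For each $L$, let $\xi_L$ be the configuration left by a procedure of legal half-topplings in $B(L)$, and let $\rho_L=\sum_x\nu_L(x)\,\bbE\xi_L(x)$. Then $\rho_L\le\mu$. If $\liminf\rho_L<\mu$, the system is active.
\item[(iii)] If the system fixates, there is $\rho\ge\mu$ such that $\bbP(\eta_U(x)=1)\to\rho$ as $d_G(x,U^c)\to\infty$, uniformly in $x$ and $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The measure $g_LP-g_L$ is the exit distribution minus $\one_o$, so the total variation distance is at most $1/T_L$. From a site with $B(x,R)\not\subset B(L)$, the walk exits within $R$ steps with probability at least $\Delta^{-R}$. The mean time spent at such sites is therefore bounded in $L$.

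(ii) After the procedure, let the remaining particles walk as ghosts until they leave $B(L)$. Let $N$ be the total number of jumps from $o$, and $W$ the number made by ghosts. Then $0\le N-W\le m(o)$ and $\bbE W=\rho_LT_L$. If we label the particles, their complete trajectories are independent killed random walks. Hence $\bbE N=\mu T_L$, which gives $\rho_L\le\mu$, and $\operatorname{Var}N\le2\mu g_L(o)T_L$. Moreover
\[
\frac{T_L}{g_L(o)}=\sum_x\bbP(\text{a walk from $x$ hits $o$ before leaving }B(L))\longrightarrow\infty ,
\]
whether $G$ is recurrent or transient. So $N/T_L\to\mu$ in probability.

Suppose that $\rho_L\le\mu_0$ along a subsequence, and take $\mu_0<\mu_1<\mu_2<\mu$. Markov's inequality for $W$ gives
\[
\bbP\big(m(o)\ge(\mu_2-\mu_1)T_L\big)\ge1-\mu_0/\mu_1-o(1).
\]
By Lemma \ref{lem:01} the system is active.

(iii) If $B(x,R)\subset U$, then $m_{B(x,R)}\le m_U\le m$. The probability that $m_{B(x,R)}=m$ on $B(x,1)$ does not depend on $x$ and tends to one as $R\to\infty$. On this event $\eta_U(x)$ does not depend on $U\supset B(x,R)$. So the limit $\rho$ exists, and $\rho\ge\mu$ by (i) and (ii).
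\end{proof}

\subsection{Round trips}\label{sec:trips}

For an edge $e=\{x,y\}$ in $U$, let $K_e$ be the largest $k\ge0$ such that the first $k$ instructions at $x$ point to $y$ and the first $k$ at $y$ point to $x$. Deleting these instructions gives the \textit{reduced array}. The variable $K_e$ is geometric and independent of the reduced array, and it is odd with probability $1/(\Delta^2+1)$. The same holds, with joint independence, for any family of disjoint edges.

Call $e$ \textit{ready} if $\eta_0(x)\ge2$ and $\eta_0(y)\ge2$. In that case the $K_e$ round trips can be performed first. Each of these jumps starts from a site with at least two particles, and together they restore $\eta_0$. For $\mu\ge1/2$,
\begin{equation}\label{eq:b}
\bbP(e\text{ is ready and }K_e\text{ is odd})\ge b:=\frac{(1-\frac32e^{-1/2})^2}{\Delta^2+1}.
\end{equation}

\section{Proof of Theorem \ref{thm:lower}}

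In this section we fix a value of $\mu$ at which the system is active, and we bound $\e=\mu-1/2$ from below.

\subsection{Changing parities in the active phase}

\begin{lemma}\label{lem:smooth}
Let $r\ge1$ and $\delta>0$. There is $R$ such that, whenever $B(x,R)\subset U$, there is a deterministic even odometer $f$ with the following property. For every $A\subset B(x,r)$ with $|A|\le2$, writing $f_A=f+\one_A$, the laws of $\eta^{f_A}$ and $\eta_U$ are within total variation distance $\delta$, and
\[
\bbP\big(u^{f_A}>f_A\text{ on }B(x,r)\big)\ge1-\delta .
\]
\end{lemma}

\begin{proof}
We take $f=M\one_{B(x,R_1)}$ with $M$ even and $R_1=r+1+2N$, where $N$ and $M$ are chosen below. For $a\in\Z^U$, let $\|a\|$ be the total variation distance between $\zeta_f+a$ and $\zeta_f$. This quantity is symmetric and subadditive. Note that $\zeta_f$ is a sum of independent contributions, one from $\eta_0$ and one from the instructions at each site.

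Let $z\in B(x,r+1)$ and let $z=z_0,z_1,\dots,z_{2N}$ be a geodesic. Among the first $M$ instructions at $z_{2i+1}$, condition on which ones point to $\{z_{2i},z_{2i+2}\}$, and on the values of the others. The number pointing to $z_{2i}$ is then binomial with parameter $1/2$, and the number of trials tends to infinity in probability with $M$. Hence $\|\one_{z_{2i}}-\one_{z_{2i+2}}\|\to0$ as $M\to\infty$.

Next, add to $\eta_0$ a particle at a uniform point of $\{z_0,z_2,\dots,z_{2N}\}$. The cost in total variation is that of shifting by one a Poisson variable of mean $(N+1)\mu$, and it tends to zero as $N\to\infty$. Now $\|\one_z\|$ is at most this cost plus $\max_i\|\one_z-\one_{z_{2i}}\|$. Choosing $N$ and then $M$, we obtain $\|\one_z\|\le\delta/8$ for all $z\in B(x,r+1)$.

We have $\zeta_{f_A}=\zeta_f+\sum_{y\in A}(\one_{\tau^{y,M+1}}-\one_y)$, and the instructions in this sum are independent of $\zeta_f$. So the laws of $\zeta_{f_A}$ and $\zeta_f$ are within distance $\delta/2$. The same then holds for $(u^{f_A}-f_A,\eta^{f_A})$ and $(u^f-f,\eta^f)$.

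Finally, by Lemma \ref{lem:01} we can choose $R>R_1$ such that $m_{B(x,R)}>M$ on $B(x,R_1)$ with probability at least $1-\delta/2$. On this event $u^f=m_U$, and $u^f>f$ on $B(x,r)$.
\end{proof}

\subsection{Weak stabilisation}

Let $\zeta\le1$ be a configuration on $U$. If $\zeta(x)\ne1$, put $\kappa_x(\zeta)=0$. Otherwise, make the particle at $x$ jump, and then stabilise by ordinary topplings. Let $\kappa_x(\zeta)$ be the probability that the particle lands on an occupied site, that the ensuing toppling sends exactly one particle to $x$, and that $x$ receives no other particle. On this event $x$ is occupied at the end. Clearly $\kappa_x\le2/\Delta$.

\begin{proposition}\label{prop:local}
Fix $r\ge1$. As $d_G(x,U^c)\to\infty$, uniformly in $x$, $U$ and $y\in B(x,r)\setminus\{x\}$,
\begin{align}
\bbP\big(\eta_U(x)=\eta_U(y)=0\big)&\le\frac14+o(1),\label{eq:twoholes}\\
\bbP\big(\eta_U(x)=1\big)&\ge\frac12+\frac{\Delta}{\Delta+2}\,\bbE\kappa_x(\eta_U)-o(1).\label{eq:onesite}
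\end{align}
\end{proposition}

\begin{proof}
Let $\delta>0$ and take $f$ from Lemma \ref{lem:smooth}. For $A\subset\{x,y\}$, let $\cE_A$ be the event that $\eta^{f_A}=0$ and $u^{f_A}>f_A$ at both $x$ and $y$. On $\cE_A\cap\cE_{A'}$, the odometer $u^{f_A}$ lies above $f_{A'}$ and is stable for the rule of $f_{A'}$. So $u^{f_{A'}}\le u^{f_A}$, and by symmetry the two are equal. Comparing parities gives $A=A'$. The four events $\cE_A$ are thus disjoint. Each has probability at least $\bbP(\eta_U(x)=\eta_U(y)=0)-2\delta$, which proves \eqref{eq:twoholes}.

For \eqref{eq:onesite}, let $w$ be the smallest stable odometer above $f$ for the rule $\cS_x=\N_0$ and $\cS_z=2\N_0$, $z\ne x$. It is even off $x$. Let $\cB=\{w(x)>f(x)\}$. Outside $\cB$, the odometer $w$ is stable for the rule of $f$, so $u^f(x)=f(x)$. Hence $\bbP(\cB)\ge1-\delta$. On $\cB$ we have $\zeta_w(x)=1$, since $x$ is half-toppled only when it holds at least two particles.

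Let $h$ be an independent uniform element of $\{0,1\}$, and let $\tilde\eta=\eta^{f+h\one_x}$. By Lemma \ref{lem:lap}, $u^{f+h\one_x}\ge w$. On $\cB$ we also have $w\ge f+h\one_x$, so $u^{f+h\one_x}$ is reached from $w$ by half-toppling unstable sites. If $h\equiv w(x)\pmod2$, nothing moves and $\tilde\eta=\zeta_w$. Otherwise the particle at $x$ jumps, and ordinary topplings follow. Put
\[
s=\bbP\big(\cB,\ h\not\equiv w(x),\ \tilde\eta(x)=1\big),\qquad Q=\tfrac12\,\bbE\big[\kappa_x(\zeta_w)\one_\cB\big].
\]
The two cases give
\[
\bbP(\tilde\eta(x)=1)\ge\frac{1-\delta}2+s,\qquad s\ge Q,\qquad \bbE\kappa_x(\tilde\eta)\le Q+\frac{2s}\Delta+\delta .
\]
Hence $\bbP(\tilde\eta(x)=1)\ge\frac12+\frac\Delta{\Delta+2}\bbE\kappa_x(\tilde\eta)-2\delta$. By Lemma \ref{lem:smooth}, replacing $\tilde\eta$ by $\eta_U$ costs at most another $2\delta$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:lower}}

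Let $\eta=\eta_{B(L)}$, extended by zero, and let $\sigma=1-2\eta$. Let $(X_j)$ be a simple random walk on $G$, independent of $\eta$, with $X_0$ distributed as $\nu_L$. Here $o(1)$ refers to $L\to\infty$. By Lemma \ref{lem:ghost}(i), for fixed $j$ the point $X_j$ is far from the boundary with high probability, and its law is within $o(1)$ of $\nu_L$. Lemma \ref{lem:ghost}(ii) and \eqref{eq:onesite} give
\begin{equation}\label{eq:avg}
\tfrac12-o(1)\le\bbE\eta(X_j)\le\tfrac12+\e+o(1),\qquad \bbE\kappa_{X_0}(\eta)\le\Big(1+\frac2\Delta\Big)\e+o(1).
\end{equation}
In particular $\e\ge0$.

We have $\sigma(y)\sigma(z)=4\cdot\one_{\{\eta(y)=\eta(z)=0\}}-1-\sigma(y)-\sigma(z)$. By Proposition \ref{prop:local}, for $y,z$ at bounded distance from each other and far from the boundary,
\[
\bbE[\sigma(y)\sigma(z)]\le\one_{\{y=z\}}-\bbE\sigma(y)-\bbE\sigma(z)+o(1).
\]
Let $(Y,Y')$ be independent of $\eta$, with $d_G(Y,Y')$ bounded and each coordinate distributed as some $X_j$. Then
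\begin{equation}\label{eq:pair}
\bbE[\sigma(Y)\sigma(Y')]\le\bbP(Y=Y')+4\e+o(1).
\end{equation}

\paragraph{The strict inequality.}
Write $a_j=\eta(X_j)$. A toppling at a neighbour of $x$ sends one particle to $x$ and the other to a given neighbour $z\ne x$ with probability $2/\Delta^2$. If $z$ is empty, nothing more happens. Hence
\[
\bbE\kappa_{X_0}(\eta)\ge\frac2\Delta\,\bbP\big((a_0,a_1,a_2)=(1,1,0)\big).
\]
By \eqref{eq:avg}, the pattern $(1,1,0)$ has probability at most $\Delta\e+o(1)$ at any fixed time.

Let $t=\bbP(a_0=a_1=1)$. If $a_0=a_1=1$, then either $a_0=\dots=a_{\ell-1}=1$ or this pattern occurs before time $\ell$. Using \eqref{eq:pair},
\[
t\le\bbE\Big[\Big(\frac1\ell\sum_{j<\ell}\sigma(X_j)\Big)^2\Big]+\ell\Delta\e+o(1)\le\frac2\ell\sum_{j<\ell}p_j+(4+\ell\Delta)\e+o(1).
\]
On the other hand, $\bbP(a_j=a_{j+1})\le2t+o(1)$ by \eqref{eq:avg}. If $a_0\ne a_2$, then $a_0=a_1$ or $a_1=a_2$. So, by \eqref{eq:pair} again,
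\[
4t+o(1)\ge\bbP(a_0\ne a_2)\ge\frac{1-1/\Delta-4\e}2-o(1)\ge\frac14-2\e-o(1).
\]
Since $p_j\to0$, we can fix $\ell=\ell(G)$ with $\frac2\ell\sum_{j<\ell}p_j\le\frac1{32}$. The two bounds on $t$ yield $\e\ge1/(32(\ell\Delta+5))$. This holds for every active $\mu$, so $\mu_c>1/2$.

\paragraph{The second term.}
Fix $\ell\ge1$ and place a binary tree of depth $\ell$ in $G$ as follows. The root is at $X_2$, and each child is at an independent uniform neighbour of its parent. Let $\cE$ be the event that
\begin{itemize}
\item $X_0$, $X_1$ and all the points of the tree are distinct;
\item $X_0$ and $X_1$ are occupied;
\item every branch from the root to depth $\ell$ contains an empty site.
\end{itemize}
Couple the steps of the tree with the topplings caused by a particle sent to $X_2$. On $\cE$ these topplings stay within the tree and never reach $X_0$. Thus $\bbE\kappa_{X_0}(\eta)\ge\frac2\Delta\bbP(\cE)-o(1)$.

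Reveal $X_1$ and the points of the tree one at a time. Each new point equals a given earlier one with probability at most $1/\Delta$. Given $\eta$ and the earlier points, it is occupied with probability $(1-P\sigma(Y))/2$, where $Y$ is the position of its parent. Applying \eqref{eq:pair} to two independent neighbours of $Y$ gives
\[
\bbE[(P\sigma(Y))^2]\le1/\Delta+4\e+o(1).
\]
So the states of these points can be coupled with independent fair coins, independent of $\eta(X_0)$. The probability of a failure of the coupling or of a coincidence of points is at most $C_\ell\sqrt{1/\Delta+\e}+o(1)$, where $C_\ell$ depends only on $\ell$.

For fair coins the third condition has a probability $\pi_\ell$, and $\pi_\ell\to1$ because a critical branching process dies out. With \eqref{eq:avg} we obtain
\[
(\Delta+2)\,\e\ge\frac{\pi_\ell}2-2C_\ell\sqrt{1/\Delta+\e}.
\]
Either $\e>1/\Delta$, or the square root is at most $\sqrt{2/\Delta}$. Letting $\Delta\to\infty$ and then $\ell\to\infty$ completes the proof.\qed

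\section{Counting circulations: proof of Theorem \ref{thm:upper} for amenable graphs}

The main step is the following estimate.

\begin{proposition}\label{prop:entropy}
There is $c=c(\Delta)>0$ such that, for all $\mu\ge1/2$, all finite connected $U$ and all $A\subset U$,
\[
\bbP(\eta_U=\one_A)\le5e^{-c|U|}.
\]
\end{proposition}

Fix such a set $U$ and let $n=|U|$. For $S\subset U$ and a function $u$ on $U$, write $u(S)=\sum_{x\in S}u(x)$. Congruences are taken modulo $2$ at every site.

\subsection{Circulations of given parity}

An odometer $u$ is a \textit{circulation} if $D_u=0$. For $S\subset U$, let $J_S$ be the diagonal projection on $S$, and put
\[
d_S=\frac1{\det\big(I-(I-2J_S)P_U\big)}.
\]

\begin{lemma}\label{lem:circ}
We have $|d_S|\le d_\varnothing$. For every $h\in\N_0^U$,
\[
z(h):=\bbP(\text{there is a circulation }u\equiv h)\le\frac{\sum_S(-1)^{h(S)}d_S}{\sum_Sd_S}.
\]
\end{lemma}

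\begin{proof}
The probability that $D_u=0$ is the coefficient of $\prod_xt_x^{u(x)}$ in $\prod_x(\sum_{y\in U}P(x,y)t_y)^{u(x)}$. MacMahon's master theorem \cite{CaFo} states that the generating function of these coefficients, in variables $(s_x)$, is $1/\det(I-\operatorname{diag}(s)P_U)$. The coefficients are nonnegative and $P_U$ has spectral radius less than one, so the series converges absolutely for $|s_x|\le1$. Thus $d_S=\sum_u(-1)^{u(S)}\bbP(D_u=0)$, which gives $|d_S|\le d_\varnothing$. The expected number of circulations congruent to $h$ is
\[
Z(h)=2^{-n}\sum_S(-1)^{h(S)}d_S .
\]

If $u,u'$ are circulations, then \eqref{eq:mono} gives $D_{u\wedge u'}\le0$ and $\sum_xD_{u\wedge u'}(x)\ge0$. So $u\wedge u'$ is a circulation. Hence, when there are circulations congruent to $h$, there is a smallest one $u_*$. The event $\{u_*=u\}$ depends only on the instructions up to $u$. Adding to $u_*$ any even circulation of the remaining instructions gives a circulation congruent to $h$. Therefore $Z(h)\ge z(h)Z(0)$, and $Z(0)\ge1$.
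\end{proof}

\begin{lemma}\label{lem:harmonic}
All the $d_S$ are positive. If $k$ satisfies $\sum_{j=1}^k1/j\ge12\Delta$, then $\sum_Sd_S\ge2^{\lfloor n/k\rfloor}d_\varnothing$.
\end{lemma}

\begin{proof}
Let $S=\{s_1,\dots,s_\ell\}$, and let $\gamma$ be the $S\times S$ block of $g_U$. Since $P_Ug_U=g_U-I$,
\[
\frac{d_\varnothing}{d_S}=\det\big(I+2J_S(g_U-I)\big)=\det(2\gamma-I).
\]
The eigenvalues of $g_U$ exceed $1/2$, so $2\gamma-I$ is positive definite. Thus $d_S>0$ and $d_\varnothing/d_S\le2^\ell\det\gamma$.

Put $U_i=U\setminus\{s_1,\dots,s_{i-1}\}$. Jacobi's identity and Cramer's rule give
\[
\det\gamma=\frac{\det(I-P_{U\setminus S})}{\det(I-P_U)}=\prod_{i=1}^\ell g_{U_i}(s_i,s_i).
\]
The $i$-th factor is $\Delta$ times the effective resistance from $s_i$ to $U_i^c$ \cite[Chapter 2]{LP}. It is therefore at most $\Delta\,d_G(s_i,U_i^c)$.

Order $U$ as $x_1,\dots,x_n$, with $x_1$ adjacent to $U^c$ and $d_G(x_i,x_{i+1})\le3$ for all $i$. Such an ordering exists \cite{Se}: explore a spanning tree from $x_1$ depth first, listing vertices of even depth at their first visit and those of odd depth at their last.

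Let $\ell=\lfloor n/k\rfloor$. For $(j_1,\dots,j_\ell)\in\{1,\dots,k\}^\ell$, take $s_i=x_{j_1+\dots+j_i}$. These sets $S$ are distinct, and $d_G(s_i,U_i^c)\le3j_i$. So $d_S/d_\varnothing\ge\prod_i(6\Delta j_i)^{-1}$. Summing over $(j_1,\dots,j_\ell)$ gives the claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop:entropy}}

Let $v$ be the smallest odometer with $\zeta_v\le\one_A$. It is given by Lemma \ref{lem:lap}, with $\cS_x=\N_0$ on $A$ and $\cS_x=\varnothing$ off $A$. Suppose that $\eta_U=\one_A$. Then $v\le m_U$, and \eqref{eq:mono} gives $\sum_x\zeta_v(x)\ge|A|$, so $\zeta_v=\one_A$. Hence $m_U-v$ is a circulation of the instructions left unread by $v$. It is congruent to $v$, because $m_U$ is even. By Lemma \ref{lem:circ},
\begin{equation}\label{eq:fourier}
\bbP(\eta_U=\one_A)\le\bbE z(v)\le\frac{\sum_Sd_S\,|\bbE(-1)^{v(S)}|}{\sum_Sd_S}.
\end{equation}

Let $M$ be a family of disjoint edges in $U$, each with exactly one endpoint in $S$. In building $v$, perform first the round trips on the ready edges of $M$. This shows that $v(S)=v'(S)+\sum_eK_e$, where the sum runs over those edges and $v'$ depends only on $\eta_0$ and the reduced array. By Section \ref{sec:trips},
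\begin{equation}\label{eq:char}
|\bbE(-1)^{v(S)}|\le(1-2b)^{|M|}.
\end{equation}

Let $\psi(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$. Take $k$ as in Lemma \ref{lem:harmonic}, and $\delta\in(0,1/2)$ with $\psi(\delta)\le(\ln2)/(2k)$. Fix a spanning tree of $U$. Up to complementation, a set $S$ is determined by the edges of the tree that it cuts. So at most $2e^{\psi(\delta)n}\le2\cdot2^{n/(2k)}$ sets cut at most $\delta n$ of these edges. By Lemmas \ref{lem:circ} and \ref{lem:harmonic}, such sets contribute at most $4\cdot2^{-n/(2k)}$ to \eqref{eq:fourier}.

Every other set admits a family $M$ with $|M|\ge\delta n/(2\Delta)$. By \eqref{eq:char}, these sets contribute at most $(1-2b)^{\delta n/(2\Delta)}$ in total.\qed

\subsection{Concluding the proof in the amenable case}

Let $G$ be amenable. There are finite sets $U_i$ whose edge boundaries have size $o(|U_i|)$. Passing to a component, we may take them connected. Choose $\delta\in(0,1/2)$ with $\psi(\delta)<c$, and let $\mu\ge1/2$. By Proposition \ref{prop:entropy}, the probability that $\eta_{U_i}$ has at most $\delta|U_i|$ empty sites is at most $5e^{(\psi(\delta)-c)|U_i|}$, which tends to zero. If the system fixates, Lemma \ref{lem:ghost}(iii) gives
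\[
\mu\le\lim_{i\to\infty}\frac1{|U_i|}\sum_{x\in U_i}\bbE\eta_{U_i}(x)\le1-\delta .
\]
Thus $\mu_c\le1-\delta$, where $\delta$ depends only on $\Delta$.\qed

\section{Sweeping inwards: proof of Theorem \ref{thm:upper} for non-amenable graphs}

Let $G$ be non-amenable and let $\mu\ge1/2$. There is $\varrho<1$ such that $P^j(o,x)\le\varrho^j$ for all $j$ and $x$ \cite[Chapter 6]{LP}. The walk from $o$ is thus in $B(L)$ at time $j$ with probability at most $\Delta^{L+1}\varrho^j$. It follows that $T_L\le CL$ for all $L\ge1$, with $C=C(G)$.

\subsection{The procedure}

List $B(L)$ as $x_1,\dots,x_n=o$, in order of non-increasing distance from $o$, and put $U_k=\{x_{k+1},\dots,x_n\}$.

At stage $0$, half-topple sites with at least two particles until there are none. By Lemma \ref{lem:lap}, the outcome does not depend on the order.

At stage $k\in\{1,\dots,n-1\}$, do nothing if the odometer at $x_k$ is even. If it is odd, then $x_k$ is occupied. Half-topple $x_k$, and keep moving that particle for as long as it shares a site of $U_k$ with another one.

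All these half-topplings are legal. After stage $k$, each site of $U_k$ holds at most one particle, and the particles outside $U_k$ never move again. Let $\xi_L$ be the final configuration.

We claim that the odometer at $x_k$ is odd at the start of stage $k$ with probability at least $b$. Indeed, let $y$ be a neighbour of $x_k$ closer to $o$, so that $y\in U_k$. If $e=\{x_k,y\}$ is ready, begin stage $0$ with its round trips. The parities at $x_k$ and $y$ are not consulted before stage $k$. So the odometer in question equals $K_e$ plus a function of $\eta_0$ and the reduced array. Given $\eta_0$ and the reduced array, it is odd with probability at least $1/(\Delta^2+1)$. The claim follows as in \eqref{eq:b}.

\subsection{Concluding the proof in the non-amenable case}

Give a particle at $x$ the weight $g_L(x)$. Let $F_k$ be the total weight outside $U_k$ after stage $k$, so that $F_0=0$. If the odometer at $x_k$ is even at stage $k$, then $F_k-F_{k-1}\le g_L(x_k)$.

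If it is odd, extend the path of the moving particle to a random walk stopped at the first positive time when it is outside $U_k$. Then $F_k-F_{k-1}$ is at most the value of $g_L$ at the endpoint. By the Markov property, this value has mean $g_L(x_k)-\gamma_k$, where $\gamma_k$ is the mean number of visits to $o$ before the walk stops. Therefore
\[
\sum_xg_L(x)\,\bbE\xi_L(x)\le\bbE F_{n-1}+g_L(o)\le T_L-b\sum_{k<n}\gamma_k .
\]

By reversing paths, $\gamma_k$ is the probability that a walk from $o$ exits $U_k$ at $x_k$. If $d_G(o,x_k)=j$, then $U_k\supset B(j-1)$. So $\gamma_k$ is at least the probability that the walk exits $B(j-1)$ at $x_k$. Summing over each of the $L$ spheres gives $\sum_k\gamma_k\ge L\ge T_L/C$.

Hence $\rho_L\le1-b/C$ in Lemma \ref{lem:ghost}(ii), and the system is active for every $\mu\ge1/2$ with $\mu>1-b/C$.\qed

\section{High dimensions: proof of Theorem \ref{thm:highd}}

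Let $G=\Z^d$ with $d\ge9$, so that $\Delta=2d$. In view of Theorem \ref{thm:lower}, only the upper bound remains. In this section $C$ denotes absolute constants, and $o(1)$ refers to $d\to\infty$.

By Theorems \ref{thm:lower} and \ref{thm:upper}, we can choose $\mu\in[1/2,1]$ with $\mu_c-\Delta^{-2}\le\mu<\mu_c$. Let $U$ be a box and let $U^\circ=\{x:B(x,2)\subset U\}$. Write $\eta=\eta_U$ and $\sigma=1-2\eta$, and from now on write $P$ for $P_U$. Let $x$ be an independent uniform point of $U^\circ$; expectations include the average over $x$. By Lemma \ref{lem:ghost}(iii), we can take $U$ so large that
\begin{equation}\label{eq:box}
|U^\circ|\ge(1-\Delta^{-2})|U|\qquad\text{and}\qquad\bbE\sigma(x)\le1-2\mu+2\Delta^{-2}.
\end{equation}
It suffices to prove that $\bbE\sigma(x)\ge-(1+o(1))/\Delta$.

\subsection{Avalanches rarely return}

Let $\cF$ be generated by $x$, $\eta_0$ and the instructions read during the stabilisation of $U$. The \textit{avalanche from $z$} consists of the topplings needed to stabilise $\eta+\one_z$. By Lemma \ref{lem:lap}, its outcome is the stabilisation of $\eta_0+\one_z$. For a function $F$ of $(m_U,\eta)$, we write $F^z$ for its value after this avalanche. Let $a(z,y)$ be the number of particles that $y$ receives in the avalanche, counting the added particle, and let $\alpha(z,y)=\bbE[a(z,y)\mid\cF]$.

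\begin{lemma}\label{lem:return}
There is an $\cF$-measurable $\cR\ge0$ with $\bbE\cR\le C\Delta^{-2}$ such that
\begin{align}
\alpha(x,x)-1&\le\frac4\Delta\,\eta(x)\,P\eta(x)+\cR,\label{eq:ret1}\\
\alpha(z,x)&\le\cR&&\text{if }d_G(z,x)=2,\label{eq:ret2}\\
\sum_yP(x,y)\,\alpha(z,y)&\le\frac C\Delta+\cR&&\text{if }d_G(z,x)\le2.\label{eq:ret3}
\end{align}
\end{lemma}

\begin{proof}
We first recall a standard random walk estimate: for fixed $k\ge1$,
\begin{equation}\label{eq:rw}
\sum_{j\ge2k}(j+1)p_j\le C_k\Delta^{-k}.
\end{equation}
To see this, let $\hat p=d^{-1}\sum_i\cos\theta_i$, with independent uniform angles $\theta_i$. The sum is at most $(2k+1)\bbE[\hat p^{2k}(1-\hat p)^{-2}]$. By Cauchy--Schwarz, this is at most $(2k+1)\big(p_{4k}\,\bbE[(1-\hat p)^{-4}]\big)^{1/2}$. We have $p_{4k}\le C_k\Delta^{-2k}$. The last expectation is finite for $d=9$, and is non-increasing in $d$ by Jensen's inequality.

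Define matrices on $U$ by $\chi(z,y)=\bbE a(z,y)$ and $\Gamma(z,y)=\bbE[\eta^z(y)-\eta(y)]$. In the avalanche from $z$, the site $y$ sends out $\chi(z,y)-\Gamma(z,y)$ particles on average. Wald's identity gives $\chi=I+(\chi-\Gamma)P$, that is, $\chi=(I-\Gamma P)g_U$.

Since $\eta_0(z)$ is Poisson, $\mu\Gamma(z,y)=\operatorname{Cov}(\eta_0(z),\eta(y))$. The variables $(\eta_0(z)-\mu)/\sqrt\mu$ are orthonormal, so Bessel's inequality gives
\[
\sum_z\Gamma(z,y)^2\le\frac{\operatorname{Var}\eta(y)}\mu\le1 .
\]
Also $\tr P^j\le|U|p_j$. By Cauchy--Schwarz and \eqref{eq:rw}, for $k\ge12$,
\begin{equation}\label{eq:trace}
\tr(\chi P^k)\le\tr(P^kg_U)+|U|^{1/2}\big(\tr(P^{2k+2}g_U^2)\big)^{1/2}\le C|U|\Delta^{-6}.
\end{equation}

Now run an avalanche in rounds. Generation $0$ is the added particle. Once generation $j$ has arrived, each site topples until at most one of its current particles remains, and the particles sent out form generation $j+1$. A site that receives $i\ge1$ particles sends out at most $i+1\le2i$. So the matrices $\alpha_j$ of expected arrivals in generation $j$, given $\cF$, satisfy $\alpha_{j+1}\le2\alpha_jP$ entrywise. Consequently
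\[
\alpha_j\le(2P)^j\qquad\text{and}\qquad\sum_{j\ge12}\bbE\alpha_j\le2^{12}\chi P^{12}.
\]

Let $\cR_0$ be the sum of $\alpha_j(z,y)$ over $j\ge12$, $z\in B(x,2)$ and $y\in B(x,1)$. In a box, $\sum_{i=0}^3P^i(y,z)\ge\Delta^{-3}$ whenever $d_G(y,z)\le3$. Each $y$ lies in at most $\Delta+1$ balls $B(x,1)$. So \eqref{eq:trace} gives
\[
\bbE\cR_0\le\frac{C\Delta^4}{|U|}\sum_{i=0}^3\tr(\chi P^{12+i})\le C\Delta^{-2}.
\]

It remains to bound the generations $j<12$. We have $P^j(z,x)\le1/\Delta$ for all $j\ge1$, which gives \eqref{eq:ret3}. We have $P^j(z,x)\le3\Delta^{-2}$ if $d_G(z,x)=2$, and also if $z=x$ and $j\ge3$.

Finally, $\alpha_1(x,x)=0$, and the avalanche from $x$ starts only if $\eta(x)=1$. In that case each of the two particles sent out by $x$ lands on an occupied site with probability $P\eta(x)$, and they land together with probability $1/\Delta$. Each resulting toppling sends $2/\Delta$ particles to $x$ on average. Hence
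\[
\alpha_2(x,x)\le\frac2\Delta\,\eta(x)\Big(2P\eta(x)+\frac1\Delta\Big).
\]
The lemma follows with $\cR=\cR_0+C\Delta^{-2}$.
\end{proof}

\subsection{A Stein identity}

For $y\sim x$, let $N(y)$ be the number of instructions read at $y$, during the stabilisation of $U$, that point to $x$. Put
\[
n=\eta_0(x)+\sum_{y\sim x}N(y)=m_U(x)+\eta(x),\qquad\Lambda=\mu+Pm_U(x).
\]
Since $m_U$ is even, $\sigma(x)=(-1)^n$.

\begin{lemma}\label{lem:stein}
For every bounded function $F$ of $x$ and $(m_U,\eta)$,
\[
\bbE[\Lambda F^x]=\bbE[nF]+\bbE\Big[\sum_{y\sim x}\frac{N(y)}\Delta\sum_{z\sim y}(F^z-F)\Big].
\]
\end{lemma}

\begin{proof}
Condition on $x$. Since $\eta_0(x)$ is Poisson, $\mu\bbE F^x=\bbE[\eta_0(x)F]$.

Fix $y\sim x$, $z\sim y$ and $i\ge1$. The event $\{m_U(y)\ge i\}$ does not depend on $\tau^{y,i}$. On this event, compare two systems. In the first, $\tau^{y,i}=z$ and a particle is added at $x$. In the second, $\tau^{y,i}=x$ and a particle is added at $z$. They have the same configuration $\zeta_u$ for every $u$ with $u(y)\ge i$, and both stabilising odometers satisfy this inequality. By Lemma \ref{lem:lap}, they have the same outcome. Therefore
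\[
\bbE\big[F^x;\ m_U(y)\ge i,\ \tau^{y,i}=z\big]=\bbE\big[F^z;\ m_U(y)\ge i,\ \tau^{y,i}=x\big].
\]
Sum over $y,z,i$, divide by $\Delta$, and add the first identity.
\end{proof}

Let $H(0,\Lambda)=0$, and for $n\ge1$ let
\[
H(n,\Lambda)=\int_{-1}^1t^{n-1}e^{-\Lambda(1+t)}\,dt .
\]
Integrating the derivative of $t^ne^{-\Lambda(1+t)}$ gives, for all $n\ge0$,
\begin{equation}\label{eq:steineq}
\Lambda H(n+1,\Lambda)-nH(n,\Lambda)=(-1)^n-e^{-2\Lambda}.
\end{equation}
Let $n\ge1$ and $\Lambda\ge1/2$. Bound $|t|^{n-1}$ by $e^{-(n-1)(1+t)}$ for $t<0$, and $e^{-\Lambda(1+t)}$ by $e^{-\Lambda}$ for $t>0$. This gives
\begin{equation}\label{eq:H1}
|H(n,\Lambda)|\le\frac C{n+\Lambda},\qquad|H(n,\Lambda)+H(n+1,\Lambda)|=|\partial_\Lambda H(n,\Lambda)|\le\frac C{\Lambda(n+\Lambda)}.
\end{equation}
It follows that, for $r\in\N_0$ and $\lambda\ge0$,
\begin{equation}\label{eq:H2}
|H(n+r,\Lambda+\lambda)-(-1)^rH(n,\Lambda)|\le\frac{C(r+\lambda)}{\Lambda(n+\Lambda)},
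\end{equation}
and, using \eqref{eq:steineq}, that
\begin{equation}\label{eq:H3}
(n+\Lambda)H(n,\Lambda)=(-1)^{n+1}+O(1/\Lambda).
\end{equation}

\subsection{Concluding the proof of Theorem \ref{thm:highd}}

Let $\varphi$ be either $1$ or $P\sigma(x)$, and take $F=\varphi H(n,\Lambda)$. By \eqref{eq:steineq} and Lemma \ref{lem:stein},
\begin{equation}\label{eq:three}
\bbE\big[\varphi\,(\sigma(x)-e^{-2\Lambda})\big]=E_1+E_2+E_3,
\end{equation}
where
\begin{gather*}
E_1=\bbE\big[\Lambda\big(\varphi H(n+1,\Lambda)-F^x\big)\big],\qquad
E_2=\frac1\Delta\,\bbE\big[(n-\eta_0(x))(F^x-F)\big],\\
E_3=\bbE\Big[\sum_{y\sim x}\frac{N(y)}\Delta\sum_{z\sim y,\ z\ne x}(F^z-F)\Big].
\end{gather*}

The avalanche from $z$ increases $n$ by $a(z,x)$. It increases $\Lambda$ by some $\lambda_z\ge0$, and Wald's identity gives $\bbE[\lambda_z\mid\cF]=\alpha(z,x)-\one_{\{z=x\}}$. It changes $P\sigma(x)$ by at most $2\sum_yP(x,y)a(z,y)$. Write $r=a(x,x)-1$ and $\bar r=\bbE[r\mid\cF]$.

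\paragraph{A first estimate.}
By \eqref{eq:H1} and \eqref{eq:H2},
\begin{align*}
\Lambda\,|\varphi H(n+1,\Lambda)-F^x|&\le C\big(r+\lambda_x+|\varphi^x-\varphi|\big),\\
n\,|F^x-F|&\le C,\\
n\,|F^z-F|&\le C\big(a(z,x)+\lambda_z+|\varphi^z-\varphi|\big).
\end{align*}
Since $\sum_yN(y)\le n$, Lemma \ref{lem:return} shows that $E_1,E_2,E_3$ are all $O(1/\Delta)$. When $\varphi=1$, it gives the better bound $E_3=O(\Delta^{-2})$.

Take $\varphi=1$ in \eqref{eq:three}. Since $\bbE\sigma(x)\le2\Delta^{-2}$ by \eqref{eq:box}, we obtain
\[
\bbE e^{-2\Lambda}=O(1/\Delta)\qquad\text{and}\qquad\bbE\sigma(x)=O(1/\Delta).
\]
Taking $\varphi=P\sigma(x)$ then gives $\bbE[\sigma(x)P\sigma(x)]=O(1/\Delta)$. By the first part of \eqref{eq:box}, $\bbE P\sigma(x)=\bbE\sigma(x)+O(\Delta^{-2})$. Hence $\bbE[\eta(x)P\eta(x)]=\frac14+o(1)$, and \eqref{eq:ret1} yields
\begin{equation}\label{eq:rbar}
\bbE\bar r\le\frac{1+o(1)}\Delta,\qquad\bar r\le\frac4\Delta+\cR .
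\end{equation}

We have also shown that $\Lambda\to\infty$ in probability. We claim that $n/\Lambda\to1$ in probability. In a fixed order of stabilisation, each successive instruction read at a neighbour of $x$ points to $x$ with conditional probability $1/\Delta$. So $n-\eta_0(x)=S_{\Delta(\Lambda-\mu)}$, where $S$ is a random walk with Bernoulli$(1/\Delta)$ steps. Kolmogorov's inequality on dyadic blocks gives, for $M\ge1$ and $\delta>0$,
\[
\bbP\Big(\sup_{j\ge M\Delta}|\Delta S_j/j-1|>\delta\Big)\le\frac C{\delta^2M}.
\]
Since $\eta_0(x)$ is tight, the claim follows.

\paragraph{The sharp estimate.}
Now let $\varphi=1$. With probability $1-o(1)$ we have $r=0$ and $\lambda_x\le1$. By \eqref{eq:H3} and the claim, the bounded variable $(n-\eta_0(x))(F^x-F)$ differs from $\sigma(x)$ by a quantity tending to zero in probability. Thus $\Delta E_2=\bbE\sigma(x)+o(1)=o(1)$.

For $E_1$, we have $F^x=H(n+1+r,\Lambda+\lambda_x)$. So \eqref{eq:H2} gives
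\[
E_1=2\,\bbE\big[\one_{\{r\text{ odd}\}}\Lambda H(n+1,\Lambda)\big]+O\big(\bbE[\bar r/\Lambda]\big)
\ge-\bbE\Big[\bar r\Big(2\Lambda|H(n+1,\Lambda)|+\frac C\Lambda\Big)\Big].
\]
The factor multiplying $\bar r$ is bounded, and it tends to $1$ in probability by \eqref{eq:H3}. Both parts of \eqref{eq:rbar} then give $E_1\ge-(1+o(1))/\Delta$.

Inserting these bounds in \eqref{eq:three}, we obtain
\[
\bbE\sigma(x)\ge\bbE\big[\sigma(x)-e^{-2\Lambda}\big]\ge-\frac{1+o(1)}\Delta .
\]
By \eqref{eq:box}, $\mu\le\frac12+\frac{1+o(1)}{2\Delta}$. Since $\mu_c\le\mu+\Delta^{-2}$ and $\Delta=2d$, the theorem follows.\qed

\end{document}
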